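\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the Round Complexity of Keyless Authentication in a Noisy Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice wishes to authenticate an element of a source space ${\cal S}$ to Bob without a key, using an insecure two-way channel and $n$ symbols of a noisy channel that cannot be tampered with. Jiang showed that the optimal number of rounds lies between $\log^*|{\cal S}|-\log^*n-5$ and $\log^*|{\cal S}|-\log^*n+4$. We give a short proof. For the lower bound, we express the attacker's optimal success probability by alternating averages and suprema, and observe that each such operation costs at most one exponential in covering number. The argument applies directly to an arbitrary protocol and uses no normal form, channel code or typical sequence. It also gives a sharper result: for odd $L$, the size of the largest source space that can be authenticated in $L$ rounds is a tower of exactly $L$ twos with $\Theta(n)$ on top.
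\end{abstract}

\section{Introduction}
In message authentication, a receiver Bob must decide whether a source state really comes from a sender Alice. An attacker Oscar may alter a conversation in progress ({\em substitution}) or start one in Alice's name ({\em impersonation}). When Oscar's computing power is unlimited, Alice needs something that he lacks. Classically this is a key shared with Bob. In this paper it is a noisy channel to Bob, which Oscar can observe but can neither alter nor imitate.

The noisy channel is scarce, whereas insecure communication is free. Interaction over the insecure channel allows a fixed number $n$ of noisy symbols to authenticate an arbitrarily large source space ${\cal S}$. The question is how much interaction this takes.

\subsection{Related works}
The model is due to Jiang \cite{Jiang14}. In \cite{Jiang15}, he proved that $\log^*|{\cal S}|-\log^*n+4$ rounds suffice (Theorem 1 there) and that $\log^*|{\cal S}|-\log^*n-5$ rounds are necessary (Theorem 2 there), for large $n$. We know of no other proof of this lower bound. Tu and Lai \cite{TL18} studied error exponents and capacity for keyless authentication over noisy channels.

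Gemmell and Naor \cite{GN93} introduced the repeated interactive shortening of a message, in the shared key setting. Naor, Segev and Smith \cite{NSS06} used it, with polynomial evaluation, to obtain a $\log^*$-round protocol in the manual channel model, where Alice can send one short string authentically. They also proved a lower bound on the length of that string.

Jiang's lower bound has three parts. A first simulation \cite[Lemma 8]{Jiang15} moves all noisy symbols to the last flow. It relies on the channel coding theorem, a typicality test and the feasibility conditions of \cite{Jiang14}. A second simulation \cite[Lemma 9]{Jiang15} puts the source state in the first flow. For protocols in this normal form, partial transcripts are then classified by nested sets of possible continuations, and an attack keeps two transcripts in the same class.

\subsection{Contribution}
Our main contribution is a direct proof of the lower bound (Section \ref{sect: round}). We regard Oscar's optimal chance of forcing a given output as a function of Bob's state, and count how many essentially different functions Alice's states can produce. A noisy message only multiplies this count by the number of its possible values, wherever it is sent. The source state is just part of Alice's state. Hence both simulations disappear. Nor do we have to argue that a forged conversation looks honest to a randomized Bob, since correctness is applied only to an execution with no attack.

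The proof gives
$$\log^{(L)}|{\cal S}|\le O(n)$$
for $L$-round protocols, which implies Jiang's bound with a better additive constant. It needs correctness only on average over Alice's coins, and it tolerates errors whose sum is close to 1.

For completeness, Section \ref{sect: protocol} proves the matching upper bound. The protocol combines the design of \cite{Jiang15} with polynomial evaluation as in \cite{NSS06}, and we claim no new idea in it. Choosing its parameters from the last flow backwards removes the need for set systems and recursive estimates. It has at most $\log^*|{\cal S}|-\log^*n+3$ rounds (one round if this number is not positive), and error $2^{-\Omega(n)}$ in place of $2^{-\Omega(\sqrt n)}$. The separate results of \cite{Jiang15} on success probability and non-interactive capacity are not treated here.

Three ideas in the lower bound are borrowed. Counting backwards with one exponential per flow is from \cite{Jiang15}. Computing an optimal strategy by backward induction is standard dynamic programming \cite{Bel57}. Counting distributions after quantizing them is familiar from the converses for identification codes \cite{AD89,HV92}.

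\section{Preliminaries}
\noindent{\bf Notation.}
\begin{itemize}
\item Logarithms are to base 2, and $\log^{(j)}$ is the $j$-fold iterate of $\log$.
\item $\exp^{(j)}$ is the $j$-fold iterate of $x\mapsto 2^x$.
\item $\log^*x$ is the least $j\ge0$ with $\log^{(j)}x<2$. It is nondecreasing, and for $x\ge1$,
\begin{equation}
\log^*\exp^{(j)}(x)=j+\log^*x. \label{eq: logstar}
\end{equation}
\item $\|f\|=\sup_\omega|f(\omega)|$ for a real function $f$.
\item Juxtaposition of lists denotes concatenation.
\end{itemize}

\subsection{Discrete memoryless channel}
A discrete memoryless channel (DMC) $W:{\cal X}\to{\cal Z}$ has finite alphabets and turns each input symbol $x$, independently, into an output with distribution $W(\cdot|x)$. These distributions are the {\em rows} of $W$, and $Cov(W)$ is their convex hull. We write $\dim W>1$ if the rows are not all equal.

\subsection{Basic inequalities}
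The following two classical facts are needed only for the upper bound. The first is a weak form of the channel coding theorem; see \cite{CK11}.

\begin{fact}\label{fa: code}
If $\dim W>1$, there are $R,\alpha>0$ such that, for all large $\ell$, some code of length $\ell$ for $W$ has at least $2^{R\ell}$ messages and maximal error probability at most $2^{-\alpha\ell}$.
\end{fact}

The second is Hoeffding's inequality \cite{Hoe63} in its martingale form.

\begin{fact}\label{fa: hoef}
Let $G_1,\dots,G_\ell$ be random variables in $[0,1]$ with $\E[G_i\mid G_1,\dots,G_{i-1}]\le\mu$ for all $i$. For $\gamma>0$, their average is at least $\mu+\gamma$ with probability at most $e^{-2\gamma^2\ell}$.
\end{fact}

\section{Authentication Model}
We use the model of \cite{Jiang14,Jiang15}. Alice has a DMC $W_1:{\cal X}\to{\cal Z}$ to Bob, and Oscar has a DMC $W_2:{\cal Y}\to{\cal Z}$ to Bob. Alice and Bob can also exchange finite strings of any length over a noiseless channel that Oscar controls.

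\subsubsection{Communication model}
Alice holds a state $s$ from a finite set ${\cal S}$. She and Bob have independent private coins. For $i=1,\dots,\nu$, they act as follows, where $n_1+\cdots+n_\nu=n$.
\begin{description}
\item[A-$i$:] Alice sends $x_i\in{\cal X}^{n_i}$ over $W_1$ and $u_i$ noiselessly. Let $z_i$ be the channel output. Oscar sees $(x_i,z_i,u_i)$ and chooses $u_i'$. Bob receives $(z_i,u_i')$.
\item[B-$i$:] If $i<\nu$, Bob sends $v_i$ noiselessly. Oscar sees it and delivers a string $v_i'$ of his choice to Alice. If $i=\nu$, Bob outputs an element of ${\cal S}$ or the rejection symbol $\perp$.
\end{description}
Either party may abort, in which case Bob's output is $\perp$. We pad an aborted execution to full length with dummy flows, writing $x_i=z_i=\perp$ once Alice has aborted.

As in the theorems of \cite{Jiang15}, a {\em round} is one flow, so the protocol has $L=2\nu-1$ rounds. A protocol that Bob opens or closes can be put in this form at a cost of at most one round, by prepending an empty flow and dropping his closing flow as needed.

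\subsubsection{Security model}
There are two attacks.
\begin{itemize}
\item[I.] Oscar chooses Alice's input $s$ and the strings $u_i',v_i'$ in the execution above. He succeeds if Bob's output is neither $s$ nor $\perp$.
\item[II.] Oscar takes Alice's place, with $W_2$ instead of $W_1$. He succeeds if Bob's output is not $\perp$.
\end{itemize}

\begin{definition}
A protocol has {\em correctness error} $\delta$ if, for every $s$, Bob outputs $s$ with probability at least $1-\delta$ when all flows are delivered unchanged. It is {\em $\epsilon$-secure} if no attack succeeds with probability more than $\epsilon$.
\end{definition}

In \cite{Jiang15}, a secure protocol has $\epsilon$ and $\delta$ negligible in $n$, and correctness must hold for every fixed value of Alice's coins. Our protocol meets these stronger requirements. Our lower bound does not assume them.

\section{The Authentication Protocol}\label{sect: protocol}
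A party who receives a string reads it as a polynomial and answers with a random point on its graph. The other party checks this point against the string that was actually sent. It then remains to authenticate the point, which is exponentially shorter. We repeat this until the point fits on $W_1$.

\subsection{The construction}
Assume $\dim W_1>1$ and $Cov(W_1)\not\subseteq Cov(W_2)$. Then some row $W_1(\cdot|x^*)$ is strictly separated from $Cov(W_2)$ by a hyperplane. After rescaling, we get $g:{\cal Z}\to[0,1]$ and constants $\theta$ and $\gamma>0$ such that $g$ has mean at least $\theta+\gamma$ under $W_1(\cdot|x^*)$ and at most $\theta-\gamma$ under every row of $W_2$.

Take $R,\alpha$ from Fact \ref{fa: code} for $W_1$ and put $c_1=R/10$. For odd $L$, define
$$k_L=\lceil c_1n\rceil,\qquad k_j=2^{k_{j+1}}\quad(1\le j<L).$$
For large $n$, we have $k_L\ge2$, and the code of length $\lfloor n/2\rfloor$ in Fact \ref{fa: code} can carry $4k_L$ bits.

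Flow $j$ will carry a string of $4k_j$ bits. For $j<L$, let $\mathbb{F}_j$ be the field with $k_j^2=2^{2k_{j+1}}\ge16$ elements, so that a string of $4k_{j+1}$ bits is a pair of elements of $\mathbb{F}_j$. Fix an injection $\{0,1\}^4\to\mathbb{F}_j$. A string $w$ of $4k_j$ bits then lists the coefficients of a polynomial $p_w$ over $\mathbb{F}_j$ of degree less than $k_j$. Distinct strings give distinct polynomials, so for uniform $r\in\mathbb{F}_j$,
\begin{equation}
P\big(p_w(r)=p_{w'}(r)\big)\le 1/k_j\qquad(w\ne w'). \label{eq: coll}
\end{equation}

Suppose $|{\cal S}|\le\exp^{(L)}(c_1n)$. This is at most $2^{k_1}$, so we may view ${\cal S}$ as a subset of $\{0,1\}^{4k_1}$. Write $s_j$ for the string sent in flow $j$ and $s_j'$ for the string received. Alice starts with $s_1=s$, and the parties follow these rules.
\begin{itemize}
\item[1.] Flows $1,\dots,L-1$ are noiseless. In flow $L$, Alice sends over $W_1$ first $\lceil n/2\rceil$ copies of $x^*$ and then the codeword of $s_L$. Bob aborts if the average of $g$ over the first $\lceil n/2\rceil$ outputs is below $\theta$. Otherwise he decodes the rest to obtain $s_L'$.
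\item[2.] If $j>1$, the receiver of flow $j$ aborts unless the pair $s_j'$ lies on the graph of $p_{s_{j-1}}$.
\item[3.] If $j<L$, the receiver of flow $j$ then draws a uniform $r_j\in\mathbb{F}_j$ and sends $s_{j+1}=(r_j,p_{s_j'}(r_j))$.
\item[4.] If nobody has aborted and $s_1'\in{\cal S}$, Bob finally outputs $s_1'$. Otherwise he outputs $\perp$.
\end{itemize}

\subsection{Security analysis}
\begin{theorem}\label{thm: upper}
Let $\dim W_1>1$ and $Cov(W_1)\not\subseteq Cov(W_2)$. There are $c_1,\xi,n_0>0$, depending only on the channels, such that for $n\ge n_0$, odd $L$ and $|{\cal S}|\le\exp^{(L)}(c_1n)$, the above $L$-round protocol is $2^{-\xi n}$-secure and has correctness error $2^{-\xi n}$ for all fixed coins. In particular, any ${\cal S}$ can be authenticated in at most
$$\max\{1,\ \log^*|{\cal S}|-\log^*n+3\}$$
rounds.
\end{theorem}

\noindent{\bf Proof.} {\em Correctness.} Without an attack, only the test or the decoding in rule 1 can cause an error. The test fails with probability at most $e^{-\gamma^2n}$, by Fact \ref{fa: hoef} applied to $1-g$. The decoding fails with probability at most $2^{-\alpha\lfloor n/2\rfloor}$.

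{\em Authentication.} In a type II attack, Oscar passes the test in rule 1 with probability at most $e^{-\gamma^2n}$, by Fact \ref{fa: hoef}.

Suppose a type I attack succeeds and the decoding is correct. Then $s_1'\ne s_1$ and $s_L'=s_L$, so some $j<L$ has $s_j'\ne s_j$ and $s_{j+1}'=s_{j+1}$. Rules 2 and 3 give $p_{s_j}(r_j)=p_{s_j'}(r_j)$. Since $r_j$ is drawn after $s_j$ and $s_j'$ are fixed, (\ref{eq: coll}) applies. The attack therefore succeeds with probability at most
$$2^{-\alpha\lfloor n/2\rfloor}+\sum_{j<L}1/k_j\le 2^{-\alpha\lfloor n/2\rfloor}+2^{1-c_1n}.$$
All these bounds are exponentially small in $n$, uniformly in $L$.

{\em Rounds.} For large $n$ we have $2^{c_1n}\ge n$, so (\ref{eq: logstar}) gives $\log^*\exp^{(L)}(c_1n)\ge L-1+\log^*n$. Hence $\exp^{(L)}(c_1n)>|{\cal S}|$ whenever $L\ge\log^*|{\cal S}|-\log^*n+2$. Take the least positive odd such $L$. $\hfill\blacksquare$

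\section{Lower Bound on Round Complexity}\label{sect: round}
To each state of Alice we attach a function that says how well Oscar can steer Bob, from any state of his, to any output. These functions are built from averages and suprema, so a bounded list of functions approximates them all. After the first flow, each function on the list is a function on ${\cal S}$ and has a best output. If Alice's input is none of these best outputs, then Oscar can force a wrong output about as easily as the right one.

We begin with the approximation step.

\begin{definition}
A family ${\cal F}$ of functions $\Omega\to[0,1]$ is {\em $(d,\eta)$-covered} if there are $f_1,\dots,f_d:\Omega\to[0,1]$ such that every $f\in{\cal F}$ has $\|f-f_k\|\le\eta$ for some $k$.
\end{definition}

\begin{lemma}\label{le: cover}
Let ${\cal F}$ be $(d,\eta)$-covered, with $d\ge5$.
\begin{itemize}
\item[(a)] The family of weighted averages of members of ${\cal F}$ is $(2^{d^2},\eta+1/d)$-covered.
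\item[(b)] The family of pointwise suprema of nonempty subfamilies of ${\cal F}$ is $(2^d,\eta)$-covered.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Replace each member of ${\cal F}$ by a nearby $f_k$. This moves an average or a supremum by at most $\eta$. A supremum becomes the maximum over a subset of $\{f_1,\dots,f_d\}$, which proves (b). An average becomes a convex combination $\sum_k\lambda_kf_k$. Rounding each $\lambda_k$ down to a multiple of $1/d^2$ moves it by at most $1/d$ and leaves at most $(d^2+1)^d\le2^{d^2}$ possibilities. This proves (a). $\hfill\square$

\vspace{.1in}
Now fix any protocol with $L=2\nu-1$ rounds and $n\ge3$. The {\em history} of a party lists that party's input, if any, and the messages it has sent and received, but not its coins. We consider only histories that the party produces with positive probability when fed the listed incoming messages.

Oscar knows both histories. Given them, the distribution of a party's next action depends only on that party's own history. Indeed, for a fixed deterministic Oscar, reaching two given histories is the intersection of three independent events: one on Alice's coins determined by her history, one on Bob's coins determined by his, and one on the past channel noise.

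Call {\em stage $i$} the moment when Alice has chosen $(x_i,u_i)$ but $z_i$ has not been drawn. For histories $a$ of Alice and $b$ of Bob at stage $i$, and a target $t\in{\cal S}$, define $V_a(b,t)\in[0,1]$ backwards in $i$. At stage $\nu$,
\begin{equation}
V_a(b,t)=\E_z\sup_{u'}P(\mbox{Bob outputs }t\mid bzu'). \label{eq: last}
\end{equation}
At stage $i<\nu$,
\begin{align}
U_a&=\sup_{v'}\E_m V_{av'm}\quad\mbox{(pointwise)}, \label{eq: U}\\
V_a(b,t)&=\E_z\sup_{u'}\E_v\,U_a(bzu'v,t). \label{eq: V}
\end{align}
Here $z$ is the output of $W_1$ on the word $x_i$ recorded in $a$, $v$ is Bob's reply given the history $bzu'$, and $m=(x_{i+1},u_{i+1})$ is Alice's next flow given the history $av'$.

These equations follow the execution in order, with an expectation for each random step and a supremum for each choice of Oscar. Backward induction therefore gives two properties of an execution continued from $(a,b)$.
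\begin{itemize}
\item[(i)] By nearly attaining each supremum, Oscar makes Bob output $t$ with probability arbitrarily close to $V_a(b,t)$.
\item[(ii)] If all flows are delivered unchanged, Bob outputs $t$ with probability at most $V_a(b,t)$, as this is one particular choice in each supremum.
\end{itemize}

Define
$$d_0=(|{\cal X}|+1)^n,\qquad d_{j+1}=2^{d_j^2},\qquad \eta_j=\sum_{0\le k<j}\frac1{d_{2k}}.$$
Then $d_0\ge8$ and $\eta_j\le2/d_0\le2^{1-n}$. Each $x_i$ has at most $d_0$ possible values, including $\perp$.

\begin{lemma}\label{le: value}
For $0\le j<\nu$, the family of functions $V_a$, where $a$ ranges over Alice's histories at stage $\nu-j$, is $(d_{2j},\eta_j)$-covered.
\end{lemma}

\noindent{\bf Proof.} The function in (\ref{eq: last}) depends on $a$ only through $x_\nu$, which settles $j=0$.

Assume the claim for $j$, and let $a$ range over stage $i=\nu-j-1$. By (\ref{eq: U}) and Lemma \ref{le: cover}, first (a) and then (b), the functions $U_a$ are $(2^{d_{2j+1}},\eta_{j+1})$-covered. Equation (\ref{eq: V}) obtains $V_a$ from $U_a$ by a map that depends on $a$ only through $x_i$. This map consists of expectations and a supremum, so it keeps values in $[0,1]$ and does not increase distances in $\|\cdot\|$. Apply each of these at most $d_0$ maps to each covering function. The resulting functions cover all $V_a$ within $\eta_{j+1}$, and there are at most $d_02^{d_{2j+1}}\le d_{2j+2}$ of them. $\hfill\square$

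\begin{theorem}\label{thm: lower}
Let $c_2=3\log(|{\cal X}|+1)$. Suppose an $L$-round protocol for ${\cal S}$ makes $n\ge3$ uses of $W_1$, is $\epsilon$-secure and has correctness error $\delta$, where $\epsilon+\delta<1-2^{2-n}$. Then
$$|{\cal S}|\le\exp^{(L)}(c_2n).$$
In particular, once $n$ is large enough that $c_2n\le2^n$,
$$L\ge\log^*|{\cal S}|-\log^*n-1.$$
\end{theorem}

\noindent{\bf Proof.} At stage 1, Bob's history is empty, so each $V_a$ is a function on ${\cal S}$. By Lemma \ref{le: value} with $j=\nu-1$, these functions are covered within $\eta=2^{1-n}$ by some $f_1,\dots,f_d$, where $d=d_{L-1}$. For each $k$, choose $t_k\in{\cal S}$ maximizing $f_k$.

Suppose $|{\cal S}|>d$. Oscar gives Alice an input $s\notin\{t_1,\dots,t_d\}$. Her first flow tells him her history $a$. He picks $k$ with $\|V_a-f_k\|\le\eta$ and aims at the output $t_k\ne s$. We have
$$V_a(t_k)\ge f_k(t_k)-\eta\ge f_k(s)-\eta\ge V_a(s)-2\eta.$$
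Averaging over Alice's first flow and using (i) and then (ii), we get
$$\epsilon\ge\E_aV_a(s)-2\eta\ge1-\delta-2^{2-n},$$
contrary to the hypothesis. Hence $|{\cal S}|\le d_{L-1}$.

Finally, $d_0^3=2^{c_2n}$ and $d_{j+1}^3=2^{3d_j^2}\le2^{d_j^3}$. Thus $|{\cal S}|\le d_{L-1}^3\le\exp^{(L)}(c_2n)$. If $c_2n\le2^n$, then (\ref{eq: logstar}) gives $\log^*|{\cal S}|\le L+1+\log^*n$. $\hfill\blacksquare$

\vspace{.1in}
Negligible errors satisfy the hypothesis for large $n$, and so do constant errors with $\epsilon+\delta<1$. If Bob is allowed to open the protocol, the constant $-1$ becomes at worst $-2$. In either case we obtain the bound $\log^*|{\cal S}|-\log^*n-5$ of \cite[Theorem 2]{Jiang15}, whose proof also takes $n$ large.

\section{Conclusion}
We reproved Jiang's bounds on the round complexity of keyless authentication. The lower bound follows from one covering lemma applied to the recursion for Oscar's optimal success probability. For channels as in Theorem \ref{thm: upper}, large $n$ and every odd $L$, the largest source space that can be authenticated in $L$ rounds satisfies $c_1n\le\log^{(L)}|{\cal S}|\le c_2n$ (up to rounding $|{\cal S}|$ to an integer), with constants independent of $L$. We have not tried to optimize $c_1$ and $c_2$.

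\end{document}
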